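\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbf{E}}
\newcommand\1{\mathbf{1}}
\newcommand\Be{\mathbf{e}}
\newcommand\Bu{\mathbf{u}}
\newcommand\Bv{\mathbf{v}}
\newcommand\Bw{\mathbf{w}}
\newcommand\By{\mathbf{y}}
\newcommand\Bz{\mathbf{z}}
\newcommand\CF{\mathcal{F}}
\newcommand\CG{\mathcal{G}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\diag{\operatorname{diag}}
\newcommand\tn[1]{\|#1\|_{\mathbb{T}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of the Eigenvalue Gap Bound for Random Graph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

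\keywords{Eigenvalue Gaps, Graph Laplacian, Random Graphs, Small Ball Probability}
\subjclass[2020]{60B20, 05C80, 15B52}

\begin{abstract}
We give a short and elementary proof of the theorem of Christoffersen, Luh, Nguyen
and Wang on the gaps between consecutive eigenvalues of the Laplacian of $G(n,p)$.
One count of cubes replaces their overcrowding, no-gaps and no-structure theorems.
The proof also makes the $n^{o(1)}$ loss in their bound polylogarithmic, and it
applies to gaps of stretched exponential size.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Fix $0<p<1$, and write $A_n=(a_{ij})$ for the adjacency matrix of the
Erd\H{o}s--R\'enyi graph $G(n,p)$. Tao and Vu \cite{TV} proved that $A_n$ is
unlikely to have a repeated eigenvalue, and Nguyen, Tao and Vu \cite{NTV} bounded
the lower tail of each gap. Later work treats sparse matrices \cite{LL} and gives
sharper bounds for Wigner matrices \cite{CJMS}.

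The Laplacian $L_n=\diag(A_n\1)-A_n$ is harder to handle, because its diagonal is a
function of its other entries. Its local statistics have been determined in the
bulk \cite{HL} and at the edge \cite{CLO}, but such limit theorems do not exclude a
repeated eigenvalue. That was done by Christoffersen, Luh, Nguyen and Wang, whose
main result is the following.

\begin{theorem}[{\cite[Theorem 1.2]{CLNW}}]\label{thm:CLNW}
Fix $0<p<1$ and a constant $A$. If $\delta\ge n^{-A}$, then
\[
\max_{1\le i\le n-1}\P\big(\la_{i+1}(L_n)-\la_i(L_n)\le \delta n^{-1/2}\big)
=O_{p,A}(n^{o(1)}\delta).
\]
\end{theorem}

The proof in \cite{CLNW}, which is the only one we know of, passes through three
substantial theorems. The first is an overcrowding estimate, based on restricted
invertibility and Talagrand's inequality. The second is an affine version of the
no-gaps delocalization of Rudelson and Vershynin \cite{RV-nogaps}, proved by a
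multiscale decomposition of the eigenvector. The third bounds the least common
denominator (LCD) of every long subvector of an eigenvector.

The purpose of this paper is to prove Theorem~\ref{thm:CLNW} without these steps.
The only results we quote are Cauchy interlacing, Hoeffding's inequality, and the
standard bound on the norm of a Wigner matrix. The argument gives a somewhat
stronger statement at no extra cost.

\begin{theorem}[Gaps of the Laplacian]\label{thm:main}
Fix $0<p<1$ and put $q=p(1-p)$. There is $c_0=c_0(p)>0$ such that, whenever
$\exp(-n^{c_0})\le\delta\le1$,
\[
\max_{1\le i\le n-1}\P\big(\la_{i+1}(L_n)-\la_i(L_n)\le \delta n^{-1/2}\big)
=O_p\big(\delta\,(\log (n/\delta))^{4+20/q}\big).
\]
\end{theorem}

Theorem~\ref{thm:CLNW} follows at once: it is trivial for $\delta>1$, and
$\log(n/\delta)\le(A+1)\log n$ for $\delta\ge n^{-A}$. Summing over $i$, we also see
that $L_n$ has simple spectrum with probability at least $1-\exp(-n^{c_0/2})$, and
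that with probability $1-o(1)$ all its gaps exceed $n^{-3/2}(\log n)^{-O(1)}$. We do
not reprove the additional results of \cite[Section 2]{CLNW}.

\medskip
{\bf Notations.} The letters $C,c$ denote positive constants that may change from
line to line. They depend only on $p$, as do the constants implied by $O(\cdot)$ and
$\gg$, and $n$ is assumed large in terms of $p$. Eigenvalues are listed in
increasing order. We write $\|\cdot\|$ for the Euclidean and operator norms, $\tn{t}$
for the distance from $t\in\R$ to $\Z$, and $\1$ for the all-ones vector. Subvectors
and submatrices are written $\Bv_S$ and $X_{T,S}$. A scalar subtracted from a matrix
stands for that multiple of the identity.

\section{A Structure Theorem and Our Approach}\label{sect:approach}

\subsection{Centering and parameters}
Let $X=(x_{ij})=A_n-\E A_n$ and $H=L_n-\E L_n=\diag(X\1)-X$. Then
\begin{equation}\label{eqn:H}
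(H\Bz)_i=\sum_{j}x_{ij}(z_i-z_j),\qquad
\langle \Bz,H\Bz\rangle=\sum_{i<j}x_{ij}(z_i-z_j)^2 .
\end{equation}
The matrix $L_n$ is positive semidefinite, $L_n\1=H\1=0$, and $L_n=H+pn$ on
$\1^\perp$. So $\la_1(L_n)=0$, and the eigenvalues of $H$ on $\1^\perp$ are
$\nu_i=\la_i(L_n)-pn$ for $2\le i\le n$.

Set $\al=q/2$, $\gamma=2+5/\al$ and $c_0=1/(10\gamma)$. For the rest of the paper we
fix $\delta\in[\exp(-n^{c_0}),1]$ and put
\[
N=n/\delta,\qquad \ell=\log N,\qquad K=\lceil \ell^{\gamma}\rceil,\qquad
\tau=\ell^2/\sqrt n .
\]
Since $\gamma\ge42$, we have
\[
\log n\le\ell\le n^{1/100},\qquad \ell^3\le K\le n^{1/9}.
\]
In the setting of Theorem~\ref{thm:CLNW}, $N$ is at most a power of $n$ and $K$ is
at most a power of $\log n$. Our goal is the bound $O(K^2\delta)$.

\subsection{Resonances}
We will need information about eigenvectors of $H$ and of certain compressions of
$H$. The first definition covers both.

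\begin{definition}
A unit vector $\Bv\perp\1$ is a \emph{partial eigenvector} if there is a real $\mu$
with $|\mu|\le\|H\|$ such that $((H-\mu)\Bv)_i=0$ for all $i\ge3$.
\end{definition}

\begin{definition}
A number $\theta>0$ is a \emph{resonance} of $\Bv\in\R^n$ if, for some $s\in\R$, at
least $\al n$ indices $j$ satisfy $\tn{\theta v_j-s}\le\tau$.
\end{definition}

If $\theta$ is not a resonance of $\Bv$, then for every $s\in\R$ and every
$I\subset[n]$ with $|I|\ge2\al n$,
\begin{equation}\label{eqn:nonres}
\sum_{j\in I}\tn{\theta v_j-s}^2\ge \al n\tau^2=\al\ell^4\ge\ell^3 .
\end{equation}

\begin{theorem}[Absence of resonances]\label{thm:res}
With probability $1-O(\delta)$, no partial eigenvector has a resonance in $[K,N]$.
\end{theorem}

At $\theta=K$ this says that the coordinates of an eigenvector do not cluster. Over
the whole range it says that no set of $2\al n$ coordinates has arithmetic
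structure. It therefore does the work of both delocalization theorems of
\cite{CLNW}.

\subsection{The approach and its sources}
Suppose that the first resonance of $\Bv$ beyond $K$ is near $D$, and cut $\R^n$ into
cubes of diameter $1/D$. The unit sphere meets at most $(CD)^n$ of them. As there is
no earlier resonance, a fixed vector like $\Bv$ nearly solves the eigenvector
equations with probability at most $(C\ell^4/D)^n$. The powers of $D$ cancel. The
resonance at $D$ then reduces the number of relevant cubes by a factor
$(\ell^2/K)^{\al n}\le\ell^{-5n}$, and the union bound succeeds.

In \cite{CLNW}, the coordinates outside the structured set are eliminated by
inverting most of a block of the matrix, and this is what requires the overcrowding
estimate. Here those coordinates are simply counted along with the others, and
nothing is inverted.

Several ingredients come from earlier work. The passage from a small gap to a small
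ball event by interlacing is from \cite{TV,NTV}. Its adaptation to the Laplacian, by
switching the neighbors of two vertices, is from \cite{CLNW}, and
Section~\ref{sect:gap} follows that argument. A resonance is a variant of the LCD
of Rudelson and Vershynin \cite{RV-LO}, with a shift as in \cite{CLNW}. Balancing the
size of a net against a tensorized small ball bound is also the method of
\cite{RV-LO}. Vershynin \cite{V} carried it over to symmetric matrices by exposing a
thin rectangular block; see also the refinement by Jain, Sah and Sawhney \cite{JSS}.
We choose the columns of that block at random, which avoids the regularized LCDs of
those papers. Small random sets of coordinates are used for a similar purpose in
\cite{TV,CMMM}. The Fourier estimate in Lemma~\ref{lem:smallball} goes back to
Esseen \cite{Esseen} and Hal\'asz \cite{Halasz}.

\section{Supporting Lemmas}\label{sect:lemmas}

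Let $\CG$ be the event that $\|H\|\le\ell\sqrt n$ and that every entry of $X^2-qn$
has absolute value at most $\ell\sqrt n$.

\begin{lemma}\label{lem:G}
We have $\P(\CG^c)=O(\delta)$.
\end{lemma}

\begin{proof}
Each row sum of $X$ is a sum of at most $n$ independent variables in $[-1,1]$, and so
is each entry $(X^2)_{jk}=\sum_i x_{ij}x_{ik}$. The means are zero, except that
$\E(X^2)_{jj}=q(n-1)$. By Hoeffding's inequality, all these sums are within
$\ell\sqrt n/2$ of their means outside an event of probability
$O(n^2e^{-c\ell^2})$. The matrix $X$ is symmetric, with zero diagonal and
independent, identically distributed, bounded, centered entries above it. Hence
$\|X\|\le C\sqrt n$ with probability at least $1-2e^{-n}$ \cite[Lemma 2.3]{V}. These
bounds imply $\CG$, and both error probabilities are $O(e^{-\ell})=O(\delta)$.
\end{proof}

Next, let $r\in\{p,1/2\}$ and let $\eta_j$ be independent Bernoulli variables with
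mean $r$. For $\By\in\R^I$ and $\eps>0$, define the smoothed small ball probability
\[
\rho_\eps(\By)=\sup_{z\in\R}\,
\E\exp\Big(-\frac{\pi}{\eps^2}\Big(z+\sum_{j\in I}\eta_jy_j\Big)^2\Big).
\]

\begin{lemma}[Small ball estimate]\label{lem:smallball}
Let $1\le M\le D\le N$ and $\eps\ge\ell/D$. Suppose that
$\sum_{j\in I}\tn{\theta y_j}^2\ge\ell^3$ for all $\theta\in[M,D)$. Let $B$ contain
each element of $I$ independently with probability $1/\ell$. Then
\[
\rho_\eps(\By)\le\E_B\,\rho_\eps(\By_B)\le3M\eps .
\]
\end{lemma}

\begin{proof}
The first inequality follows by conditioning on the $\eta_j$ with $j\notin B$. For
the second, we use
\[
e^{-\pi t^2/\eps^2}=\eps\int_\R e^{-\pi\eps^2\theta^2}e^{2\pi\mathrm{i}\theta t}\,d\theta,
\qquad
|\E e^{2\pi\mathrm{i}t\eta_j}|=\big(1-4r(1-r)\sin^2\pi t\big)^{1/2}\le1-8q\tn{t}^2 .
\]
These give
\[
\E_B\,\rho_\eps(\By_B)
\le\eps\int_\R e^{-\pi\eps^2\theta^2}\,
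   \E_B\prod_{j\in B}\big(1-8q\tn{\theta y_j}^2\big)\,d\theta
\le\eps\int_\R e^{-\pi\eps^2\theta^2}
   \exp\Big(-\frac{8q}{\ell}\sum_{j\in I}\tn{\theta y_j}^2\Big)d\theta .
\]
The ranges $|\theta|<M$, $M\le|\theta|<D$ and $|\theta|\ge D$ contribute at most
$2M\eps$, $e^{-8q\ell^2}$ and $e^{-\pi\ell^2}$ respectively. The last two terms add up
to at most $e^{-\ell}=1/N\le M\eps$.
\end{proof}

\section{Delocalization at Low Frequencies}\label{sect:low}

Call $\Bw\in\R^n$ \emph{$D$-spread} if
\[
\sum_{j=1}^n\tn{\theta w_j-s}^2\ge\ell^3
\qquad\text{for all }\theta\in[\ell^3,D)\text{ and all }s\in\R .
\]
By \eqref{eqn:nonres}, the absence of resonances gives this inequality for
$\theta\ge K$. Smaller frequencies are handled by a deterministic argument.

\begin{lemma}\label{lem:low}
On the event $\CG$, every partial eigenvector $\Bv$ is $K$-spread.
\end{lemma}

\begin{proof}
Let $S=\{1,2\}\cup\{j:|v_j|>1/(4K)\}$ and $T=[n]\setminus S$. Then
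$|S|\le16K^2+2\le n^{1/4}$. The eigenvector equations in the rows of $T$ read
\[
X_{T,S}\Bv_S=(H-\mu)_{T,T}\Bv_T .
\]
On $\CG$, the Gram matrix of the columns of $X_{T,S}$ differs from $qn$ times the
identity by at most $\ell\sqrt n+|S|$ in each entry, and hence by at most
$|S|(\ell\sqrt n+|S|)\le qn/2$ in norm. Therefore
$\sqrt{qn/2}\,\|\Bv_S\|\le2\ell\sqrt n\,\|\Bv_T\|$. As $\Bv$ is a unit vector, this
gives $\|\Bv_T\|^2\gg\ell^{-2}$. Since $\Bv\perp\1$, we also have
$|\sum_{j\in T}v_j|=|\sum_{j\in S}v_j|\le|S|^{1/2}$, and so
\begin{equation}\label{eqn:variance}
\frac1{2|T|}\sum_{j,k\in T}(v_j-v_k)^2
=\|\Bv_T\|^2-\frac1{|T|}\Big(\sum_{j\in T}v_j\Big)^2
\ge\|\Bv_T\|^2-\frac{|S|}{|T|}\gg\ell^{-2}.
\end{equation}
Let $\ell^3\le\theta<K$ and $s\in\R$. For $j,k\in T$ we have
$\theta|v_j-v_k|\le1/2$, whence
\[
\theta^2(v_j-v_k)^2=\tn{\theta v_j-\theta v_k}^2
\le2\tn{\theta v_j-s}^2+2\tn{\theta v_k-s}^2 .
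\]
Summing over $j,k\in T$ and using \eqref{eqn:variance}, we get
$\sum_{j\in T}\tn{\theta v_j-s}^2\gg\theta^2\ell^{-2}\ge\ell^4$. The sum therefore
exceeds $\ell^3$ for large $n$.
\end{proof}

\section{Absence of Resonances: Proof of Theorem \ref{thm:res}}\label{sect:res}

We first bound the probability for one vector, and then count the vectors.

\begin{lemma}[One vector]\label{lem:one}
Let $K\le D\le N$. For every fixed $D$-spread vector $\Bw$ and every fixed
$\mu\in\R$,
\begin{equation}\label{eqn:one}
\P\Big(\sum_{i\ge3}\big((H-\mu)\Bw\big)_i^2\le n\Big(\frac{3\ell}D\Big)^2\Big)
\le\Big(\frac{C\ell^4}{D}\Big)^n .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eps=3\ell/D$ and $\beta=9\ell^4/D$. For $B\subset[n]$, let
$\rho_i(B)=\rho_\eps\big((w_i-w_j)_{j\in B}\big)$, with $r=p$. Take $s=\theta w_i$ in
the definition of a spread vector and apply Lemma~\ref{lem:smallball} with
$M=\ell^3$. This shows that $\E_B\,\rho_i(B)\le\beta$ for every $i$, where $B$ is a
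random subset of $[n]$ of density $1/\ell$. By Markov's inequality, there is a
deterministic set $B$ with
\[
|B|\le3n/\ell\qquad\text{and}\qquad\sum_{i=1}^n\rho_i(B)\le3n\beta .
\]

Let $R=[n]\setminus(B\cup\{1,2\})$, and condition on all edges except those between
$R$ and $B$. By \eqref{eqn:H}, for $i\in R$ the variable $Y_i=((H-\mu)\Bw)_i$ is a
constant plus $\sum_{j\in B}a_{ij}(w_i-w_j)$. These variables are conditionally
independent, since they involve disjoint sets of the remaining edges. Using Markov's
inequality and then $x\le\beta e^{x/\beta}$, we bound the conditional probability of
the event in \eqref{eqn:one} by
\[
e^{\pi n}\prod_{i\in R}\E\, e^{-\pi Y_i^2/\eps^2}
\le e^{\pi n}\prod_{i\in R}\rho_i(B)
\le e^{(\pi+3)n}\beta^{|R|}.
\]
Finally, $\beta\ge1/N=e^{-\ell}$ and $n-|R|\le3n/\ell+2$, so
$\beta^{|R|}\le e^{4n}\beta^n$.
\end{proof}

A \emph{$D$-cube} is one of the half-open cubes of the grid $(D\sqrt n)^{-1}\Z^n$. It
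has diameter $1/D$.

\begin{lemma}[Counting cubes]\label{lem:count}
Let $D\ge K$, $s\in\R$, and $J\subset[n]$ with $|J|\ge\al n$. The set of unit vectors
$\Bv$ such that
\begin{equation}\label{eqn:cluster}
\tn{Dv_j-s}\le2\tau\qquad\text{for all }j\in J
\end{equation}
meets at most $(120D)^n\ell^{-5n}$ of the $D$-cubes.
\end{lemma}

\begin{proof}
The nonnegative integers $\lfloor\sqrt n\,|v_j|\rfloor$ have sum at most $n$. So
there are at most $\binom{2n}n2^n\le8^n$ choices for these integers and the signs of
the $v_j$. Fix one choice. Then each $Dv_j$ is confined to an interval of length
$D/\sqrt n$. The cube containing $\Bv$ is determined by the cells of the grid
$n^{-1/2}\Z$ that contain the numbers $Dv_j$.

For any $j$, there are at most $D+2\le15D$ possible cells. For $j\in J$, the number
$Dv_j$ lies within $2\tau$ of one of at most $D/\sqrt n+2$ points of $s+\Z$, and each
of these points accounts for at most $4\tau\sqrt n+2\le5\ell^2$ cells. Since
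$K\le\min(D,\sqrt n)$, we have $D/\sqrt n+2\le3D/K$, which leaves at most
$15D\ell^2/K$ cells. The number of cubes is thus at most
$8^n(15D)^n(\ell^2/K)^{|J|}$, and $\ell^2/K\le\ell^{-5/\al}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Consider triples $(D,s,J)$ with $D\in\frac1n\Z\cap[K,N]$, $s\in\frac1n\Z\cap[0,1)$,
$J\subset[n]$ and $|J|\ge\al n$. Let $V(D,s,J)$ be the set of $D$-spread unit vectors
that satisfy \eqref{eqn:cluster}. From each $D$-cube that meets this set, select one
representative belonging to the set. None of this depends on the graph.

Suppose that $\CG$ holds and that a partial eigenvector $\Bv$, with value $\mu$, has a
resonance in $[K,N]$. Let $D$ be the least element of $\frac1n\Z\cap[K,N]$ for which
$[D,D+1/n)$ contains a resonance of $\Bv$. There is no resonance in $[K,D)$, so $\Bv$
is $D$-spread by Lemma~\ref{lem:low} and \eqref{eqn:nonres}. Rounding the resonance to
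$D$ and its shift to $\frac1n\Z$ changes $\theta v_j-s$ by at most $2/n\le\tau$. Hence
$\Bv\in V(D,s,J)$ for some $s$ and $J$.

Let $\Bw$ be the representative of this set in the cube of $\Bv$, and let $\mu'$ be
$\mu$ rounded toward zero to a multiple of $1/D$. Then $|\mu'|\le\ell\sqrt n$ and
\[
\|(H-\mu')\Bw-(H-\mu)\Bv\|
\le\|H-\mu'\|\,\|\Bw-\Bv\|+|\mu-\mu'|\le\frac{3\ell\sqrt n}{D}.
\]
Since $(H-\mu)\Bv$ vanishes outside its first two coordinates, the event in
\eqref{eqn:one} holds for the pair $(\Bw,\mu')$.

There are at most $2^nN^{O(1)}\le3^n$ choices for $(D,s,J,\mu')$. By
Lemmas~\ref{lem:one} and \ref{lem:count}, each contributes probability at most
\[
(120D)^n\ell^{-5n}\Big(\frac{C\ell^4}D\Big)^n=\Big(\frac{120C}{\ell}\Big)^n .
\]
The total is at most $e^{-n}\le\delta$, and Lemma~\ref{lem:G} completes the proof.
\end{proof}

\section{Separation of the Eigenvalues: Proof of Theorem \ref{thm:main}}\label{sect:gap}

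On $\CG$ we have $\la_2(L_n)-\la_1(L_n)\ge pn-\|H\|>\delta n^{-1/2}$, so
Lemma~\ref{lem:G} settles the case $i=1$. Fix $2\le i\le n-1$. We must show that
$\nu_{i+1}-\nu_i\le\delta n^{-1/2}$ has probability $O(K^2\delta)$.

For $2\le b\le n$, let $W_b=\{\Bz\perp\1:z_1=z_b\}$. This is the orthogonal complement
of $\Be_1-\Be_b$ in $\1^\perp$. Compress $H$ to $W_b$, and number the eigenvalues of
the compression from $2$ to $n-1$. By Cauchy interlacing, the eigenvalue $\mu_b$ with
number $i$ lies in $[\nu_i,\nu_{i+1}]$. Choose a corresponding unit eigenvector
$\Bv^{(b)}\in W_b$ by a fixed rule that depends only on the compression. The vector
$(H-\mu_b)\Bv^{(b)}$ is orthogonal to both $\1$ and $W_b$, so
\begin{equation}\label{eqn:t}
(H-\mu_b)\Bv^{(b)}=t_b(\Be_1-\Be_b)\qquad\text{for some }t_b\in\R .
\end{equation}

\begin{lemma}[Switching]\label{lem:switch}
For each $b$ we have $\P(|t_b|\le K\delta)=O(K^2\delta)$.
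\end{lemma}

\begin{proof}
After relabeling the vertices we may take $b=2$. Write $\Bv=\Bv^{(2)}$, which is a
partial eigenvector by \eqref{eqn:t}. Let $\CF$ be the $\sigma$-algebra generated by
the entries $a_{jk}$ with $j,k\ge3$ and the sums $a_{1j}+a_{2j}$ with $j\ge3$. By
\eqref{eqn:H}, $\CF$ determines the quadratic form of $H$ on $W_2$, and hence $\Bv$.
It also determines the set
\[
I=\{j\ge3:a_{1j}+a_{2j}=1\}.
\]
Given $\CF$, the variables $a_{1j}$ with $j\in I$ are independent and Bernoulli with
mean $1/2$. Subtract the second coordinate of \eqref{eqn:t} from the first. Since
$v_1=v_2$, we obtain
\[
t_2=\frac12\sum_{j\ge3}(a_{1j}-a_{2j})(v_1-v_j)
=\sum_{j\in I}\Big(a_{1j}-\frac12\Big)(v_1-v_j).
\]

Consider the $\CF$-measurable event that $|I|\ge qn=2\al n$ and that $\Bv$ has no
resonance in $[K,N]$. The size of $I$ is binomial with mean $2q(n-2)$, so by
Hoeffding's inequality and Theorem~\ref{thm:res} this event has probability
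$1-O(\delta)$. When it holds, \eqref{eqn:nonres} with $s=\theta v_1$ allows us to
apply Lemma~\ref{lem:smallball} with $r=1/2$, $M=K$, $D=N$ and
$\eps=K\delta\ge\ell/N$. Therefore
\[
\P(|t_2|\le K\delta\mid\CF)
\le e^{\pi}\rho_{K\delta}\big((v_1-v_j)_{j\in I}\big)\le3e^{\pi}K^2\delta .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Bu\perp\1$ be a unit eigenvector of $H$ with eigenvalue $\nu_i$. Taking the
inner product of \eqref{eqn:t} with $\Bu$ gives
\begin{equation}\label{eqn:gap}
|t_b|\,|u_1-u_b|=|\nu_i-\mu_b|\,|\langle\Bu,\Bv^{(b)}\rangle|\le\nu_{i+1}-\nu_i .
\end{equation}
By Theorem~\ref{thm:res}, outside an event of probability $O(\delta)$ the number $K$
is not a resonance of $\Bu$. In that case, taking $s=Ku_1$, we see that at least $n/2$
indices $b$ satisfy $|u_1-u_b|>\tau/K\ge1/(K\sqrt n)$. If also
$\nu_{i+1}-\nu_i\le\delta n^{-1/2}$, then \eqref{eqn:gap} gives $|t_b|\le K\delta$ for
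all these $b$. Markov's inequality and Lemma~\ref{lem:switch} now yield
\[
\P\big(\nu_{i+1}-\nu_i\le\delta n^{-1/2}\big)
\le O(\delta)+\frac2n\sum_{b=2}^n\P(|t_b|\le K\delta)=O(K^2\delta).
\]
Since $K^2=O(\ell^{2\gamma})$ and $2\gamma=4+20/q$, this is the claimed bound.
\end{proof}

\end{document}
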